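\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[british]{babel}

\title[Classification of HNN-extensions of abelian groups]{Isomorphism and commensurability classification of HNN-extensions of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator\Aut{Aut}

\begin{document}

\begin{abstract}
M.~Valiunas \cite{valiunas} classified the Leary--Minasyan groups, which are the HNN-extensions of $\Z^n$ over subgroups of finite index, up to isomorphism. We extend this classification to all HNN-extensions of abelian groups, with no restriction on the base group or on the associated subgroups. For finitely generated base groups, we also give a complete classification up to abstract commensurability. In particular, we determine the commensurability classes of Leary--Minasyan groups of every rank.
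\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an abelian group, let $L \leq H$ be a subgroup, and let $\theta\colon L \to H$ be an injective homomorphism. We call $\theta$ a \emph{partial automorphism} of $H$, and consider the HNN-extension
\[
G(\theta) = \langle H,t \mid txt^{-1} = \theta(x) \text{ for } x \in L \rangle .
\]
If $H = \Z^n$ and $L$ has finite index, then $\theta$ is given by a matrix $A \in GL_n(\Q)$, and $G(\theta)$ is the \emph{Leary--Minasyan group} $G(A,L)$. For $n=1$ these are the Baumslag--Solitar groups, and for $n = 2$ they include the first known CAT(0) groups that are not biautomatic \cite{leary-minasyan}.

Baumslag--Solitar groups were classified up to isomorphism by D.~I.~Moldavanskii \cite{moldavanskii}, and Leary--Minasyan groups by M.~Valiunas \cite[Theorem~1.1]{valiunas}, in answer to \cite[Question~12.3]{leary-minasyan}. The outer automorphism groups of the latter have since been studied in \cite{ahv}. Our first result removes all three hypotheses of Valiunas' theorem: $H$ need not be torsion-free or finitely generated, and $L$ need not have finite index.

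We say that $\theta$ and $\ov\theta\colon \ov L \to \ov H$ are \emph{conjugate} if some isomorphism $B\colon H \to \ov H$ satisfies $BL = \ov L$ and $B\theta = \ov\theta B$ on $L$. By \emph{inverting} $\theta$ we mean replacing it with $\theta^{-1}\colon \theta L \to H$. Neither conjugation nor inversion changes the isomorphism type of $G(\theta)$. We call $\theta$ \emph{ascending} if $L = H$ or $\theta L = H$. Finally, we define a $\Z[t^{\pm1}]$-module
\[
X(\theta) = \big(\Z[t^{\pm1}] \otimes H\big) \big/ \langle t \otimes x - 1 \otimes \theta(x) \mid x \in L \rangle .
\]
When $L = H$, this is the direct limit of $H \xrightarrow{\theta} H \xrightarrow{\theta} \cdots$.

\begin{thm} \label{thm:iso}
Let $\theta\colon L \to H$ and $\ov\theta\colon \ov L \to \ov H$ be partial automorphisms of arbitrary abelian groups. Then $G(\theta) \cong G(\ov\theta)$ if and only if, possibly after inverting one or both of $\theta$ and $\ov\theta$, one of the following holds:
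\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{it:conj} $\theta$ and $\ov\theta$ are conjugate;
\item \label{it:limit} $L = H$, $\ov L = \ov H$, and $X(\theta) \cong X(\ov\theta)$ as $\Z[t^{\pm1}]$-modules;
\item \label{it:nilp} there exist an abelian group $E$, an automorphism $C \in \Aut(E)$ of order $m<\infty$, an integer $q$ coprime to $m$, and $u \in E$, such that $\theta$ and $\ov\theta$ are conjugate to the automorphisms
\[
(e,j) \mapsto (Ce+ju,j) \qquad\text{and}\qquad (e,j) \mapsto (C^qe+ju,j)
\]
of $E \oplus \Z$, respectively;
\item \label{it:free} there exist $E$, $C$ and $q$ as in \ref{it:nilp} such that $\theta$ and $\ov\theta$ are conjugate to $C$ and $C^q$, respectively, regarded as partial automorphisms of $E \oplus \Z$ with domain $E$.
\end{enumerate}
\end{thm}

For Leary--Minasyan groups, option~\ref{it:free} cannot occur, and the other three options are those of \cite{valiunas}. Some restriction on the number of stable letters is needed for a result of this kind, as the isomorphism problem for groups of the form $\Z^4 \rtimes F_{15}$ is unsolvable \cite{levitt}.

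Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Baumslag--Solitar groups were classified up to commensurability by M.~Casals-Ruiz, I.~Kazachkov and A.~Zakharov \cite{ckz}, following partial results in \cite{farb-mosher,whyte}. Recently, A.~Tao \cite{tao} settled the case $H = \Z^2$, $L \cong \Z$. Our second result treats all finitely generated $H$ and all $\theta$. It involves the following invariants.

For $j \in \Z$, let $D_j \leq H$ be the domain of $\theta^j$; thus $D_0 = H$, $D_1 = L$ and $D_{-1} = \theta L$. For $j \geq 0$, let $n_j$ be the torsion-free rank of $D_j$. The map $\theta$ induces an automorphism $A$ of the vector space $V = \bigcap_{j \geq 0} (D_j \otimes \Q)$. For a prime $p$, we extend $\theta$ to a partial automorphism of $H \otimes \Z_p$, where $\Z_p$ denotes the $p$-adic integers, and set
\[
\Lambda_p^{\pm} = \{ x \in H \otimes \Z_p \mid \theta^{\pm j}(x) \text{ is defined for all } j \geq 0 \text{ and tends to } 0 \text{ as } j \to \infty \}.
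\]
By Lemma~\ref{lem:tidy}, these modules embed in $V \otimes \Q_p$ and vanish for almost all $p$. We put $\Lambda^\pm = \bigoplus_p \Lambda_p^\pm$. Then $\Lambda^- = 0$ if and only if $A$ is \emph{integral}, by which we mean that its characteristic polynomial has integer coefficients, and $\Lambda^+ = 0$ if and only if $A^{-1}$ is integral. Throughout the paper, barred symbols denote the corresponding objects for $\ov\theta$.

\begin{thm} \label{thm:comm}
Let $\theta$ and $\ov\theta$ be partial automorphisms of finitely generated abelian groups. Then $G(\theta)$ and $G(\ov\theta)$ are commensurable if and only if, possibly after inverting $\ov\theta$, there exist integers $k,l \geq 1$ and a linear isomorphism $B\colon V \to \ov V$ with $BA^kB^{-1} = \ov A^l$, such that either $\theta$ and $\ov\theta$ are both ascending, or neither is ascending and all of the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
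\item \label{it:ranks} $n_j = \ov n_j$ for all $j \geq 1$, and $\max\{n_0,n_1+1\} = \max\{\ov n_0,\ov n_1+1\}$;
\item \label{it:speed} if $n_1 > n_2$, then $k = l$;
\item \label{it:lattices} $BA^j\Lambda^+ = \ov A^j \ov\Lambda^+$ and $BA^j\Lambda^- = \ov A^j \ov\Lambda^-$ for all $j \in \Z$;
\item \label{it:index} if $\Lambda^+ \neq 0 \neq \Lambda^-$, then the (possibly infinite) indices $[H:L]$ and $[\ov H:\ov L]$ are equal.
\end{enumerate}
\end{thm}

Condition~\ref{it:lattices} forces $k=l$ unless $\Lambda^+ = \Lambda^- = 0$, and it can be checked one prime at a time: see Lemma~\ref{lem:approx}. It imposes no further restriction when $\dim V \leq 1$, which is why the lattices $\Lambda_p^\pm$ do not appear in \cite{ckz,tao}. For Leary--Minasyan groups the classification takes the following form.

\begin{cor} \label{cor:LM}
Let $A \in GL_n(\Q)$ and $\ov A \in GL_{\ov n}(\Q)$. Non-metabelian groups $G(A,L)$ and $G(\ov A,\ov L)$ are commensurable if and only if $n = \ov n$ and, possibly after replacing $(\ov A,\ov L)$ with $(\ov A^{-1},\ov A\,\ov L)$, one of the following holds:
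\begin{enumerate}[label=\textup{(\roman*)}]
\item $A$ and $A^{-1}$ are both integral, and $A^k$ is conjugate to $\ov A^l$ in $GL_n(\Q)$ for some $k,l \geq 1$;
\item exactly one of $A$ and $A^{-1}$ is integral, and there exist $k \geq 1$ and $B \in GL_n(\Q)$ satisfying $BA^kB^{-1} = \ov A^k$ and condition~\ref{it:lattices};
\item neither $A$ nor $A^{-1}$ is integral, there exist $k$ and $B$ as in \textup{(ii)}, and $[\Z^n:L] = [\Z^n:\ov L]$.
\end{enumerate}
\end{cor}

By \cite[Theorem~1.1]{leary-minasyan}, the next statement covers exactly those Leary--Minasyan groups with $n=2$ that are CAT(0) but not biautomatic.

\begin{cor} \label{cor:cat0}
Let $A,\ov A \in GL_2(\Q)$ be conjugate in $GL_2(\R)$ to rotations of infinite order, through angles $\alpha$ and $\ov\alpha$. Then $G(A,L)$ and $G(\ov A,\ov L)$ are commensurable if and only if $[\Z^2:L] = [\Z^2:\ov L]$ and one of $\alpha \pm \ov\alpha$ is a rational multiple of $\pi$.
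\end{cor}

\begin{rmk}
Option~\ref{it:free} of Theorem~\ref{thm:iso} is not covered by the others: the proof of \cite[Example~5.7]{valiunas} gives $C \in GL_{36}(\Z)$ of order $37$ such that $C^6$ is not conjugate to $C^{\pm1}$.

None of \ref{it:speed}--\ref{it:index} can be dropped from Theorem~\ref{thm:comm}. For \ref{it:speed}, take a hyperbolic matrix $A \in SL_2(\Z)$ and the partial automorphism $\sigma\colon (j,0) \mapsto (0,j)$ of $\Z^2$, and compare $A \oplus \sigma$ with $A^2 \oplus \sigma$. For \ref{it:index}, compare $BS(2,3)$ with $BS(4,6)$. For \ref{it:lattices}, take the rationally conjugate matrices $A = \left(\begin{smallmatrix} 0&1\\8&0 \end{smallmatrix}\right)$ and $\ov A = \left(\begin{smallmatrix} 0&2\\4&0 \end{smallmatrix}\right)$, with $L = \ov L = 2\Z^2$. Then $\Lambda^+/A\Lambda^+$ is cyclic and $\ov\Lambda^+/\ov A\,\ov\Lambda^+$ is not. Thus $G(A,2\Z^2)$ and $G(\ov A,2\Z^2)$ are not commensurable, although $G(A,\Z^2) \cong G(\ov A,\Z^2)$ by \cite[Remark~4.3]{valiunas}.
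\end{rmk}

In Section~\ref{sec:prelim} we describe stabilisers in the Bass--Serre tree in terms of $X(\theta)$; this takes the place of the rigidity theorem for trees used in \cite{valiunas}. In Section~\ref{sec:standard} we construct finite index subgroups of a standard form. Sections~\ref{sec:large} and~\ref{sec:metab} deal with non-metabelian and metabelian groups, respectively, and the results above are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries and division into cases} \label{sec:prelim}

\subsection{Stabilisers and centralisers}

Let $G = G(\theta)$. Define $\psi\colon G \to \Z$ by $\psi(t) = 1$ and $\psi(H) = 0$. Its kernel $K$ is the normal closure of $H$. Let $T$ be the Bass--Serre tree, with base vertex $o$ stabilised by $H$, and write $G_w$ for the stabiliser of a vertex $w$. We give the vertex $go$ the \emph{height} $\eta(go) = \psi(g)$. There are $[H:\theta L]$ edges going up from $o$, each with stabiliser $\theta L$, and $[H:L]$ edges going down, each with stabiliser $L$.

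We use the following standard facts about actions on trees \cite[\S I.6]{serre}. A finitely generated group of elliptic elements fixes a vertex. The centraliser of a hyperbolic element acts on its axis by translations. If elliptic elements $x,y$ have disjoint fixed subtrees, then $xy$ is hyperbolic and its axis contains the shortest path between these subtrees.

The group $K$ is the amalgam of the groups $t^jHt^{-j}$ along a line. Abelianising, we may identify $K/K'$ with $X = X(\theta)$. The quotient map $\rho\colon K \to X$ satisfies $\rho(gxg^{-1}) = t^{\psi(g)} \cdot \rho(x)$. The next lemma generalises \cite[Corollary~2.2]{valiunas}.

\begin{lem} \label{lem:stab}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{it:stab-module} The map $\rho$ is injective on $H$. Identifying $H$ with its image in $X$, we have $L = H \cap t^{-1} \cdot H$ and $\theta(x) = t \cdot x$ for $x \in L$.
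\item \label{it:stab-tree} The pointwise stabiliser of a subtree $S \subseteq T$ is mapped by $\rho$ isomorphically onto $\bigcap_{s \in \eta(S)} t^s \cdot H$. If $\eta(S) = \{i,\ldots,j\}$, then this intersection is $t^j \cdot D_{j-i}$; if in addition $o \in S$, then the pointwise stabiliser is $D_{-i} \cap D_{-j}$.
\item \label{it:stab-cent} For $g \in K$ and a vertex $w$, we have $G_w \cap C_G(g) = G_w \cap G_{gw}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A non-zero relation in $X$ has the form $\sum_{j=a}^b (t^{j+1} \otimes y_j - t^j \otimes \theta(y_j))$, with $y_j \in L$ and $y_a \neq 0 \neq y_b$. It has non-zero terms in degrees $a$ and $b+1$. So no such relation is concentrated in degree $0$, and those concentrated in degrees $0$ and $1$ are the defining relations.

(ii) By (i), if $w$ has height $s$, then $\rho$ maps $G_w$ isomorphically onto $t^s \cdot H$, and it maps the stabiliser of each edge from $w$ to height $s \pm 1$ onto $t^s \cdot H \cap t^{s\pm1} \cdot H$. Thus $x \in G_w$ fixes such an edge if and only if $\rho(x) \in t^{s \pm 1} \cdot H$. The first claim follows by induction on the distance from a fixed vertex of $S$. The others hold because, by (i), $D_j$ consists of those $x$ for which $t^s \cdot x \in H$ for all $s$ between $0$ and $j$.

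(iii) If $x \in G_w$ commutes with $g$, then it fixes $gw$. Conversely, if $x$ fixes $w$ and $gw$, then $x$ and $g^{-1}xg$ lie in $G_w$ and have the same image under $\rho$, so they are equal.
\end{proof}

\subsection{Ascending and non-ascending extensions}

The following lemma shows that whether $\theta$ is ascending depends only on the commensurability class of $G(\theta)$.

\begin{lem} \label{lem:cases}
If $\theta$ is ascending, then $G = X \rtimes \langle t \rangle$ is metabelian. Otherwise, the set $H \setminus (L \cup \theta L)$ is non-empty and each of its elements has centraliser $H$. In that case vertex stabilisers are maximal abelian subgroups, and $G$ contains a non-abelian free group.
\end{lem}

\begin{proof}
If $\theta$ is ascending, then the groups $t^jHt^{-j}$ form a chain, so $K$ is abelian. Otherwise, there exists $x \in H \setminus (L \cup \theta L)$, since no group is a union of two proper subgroups. Any such $x$ fixes only the vertex $o$, so $C_G(x) = H$. By Britton's Lemma, $t$ and $xtx$ freely generate a free group.
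\end{proof}

\subsection{Coverings of graphs of abelian groups}

\begin{lem} \label{lem:cover}
Let $\mathcal G$ be a finite connected graph of abelian groups, and let $N_v \leq G_v$ be subgroups of the vertex groups, all of the same finite index $s$. Suppose that for each edge $e$, the subgroups chosen at the two ends of $e$ have the same preimage $N_e$ in $G_e$. Form $\mathcal N$ by replacing each $G_v$ with $N_v$, and each edge $e$ with $s/[G_e:N_e]$ parallel edges carrying the group $N_e$ and the restricted edge maps. Then $\pi_1(\mathcal N)$ is a subgroup of index $s$ in $\pi_1(\mathcal G)$, meeting the base vertex group $G_v$ in $N_v$.
\end{lem}

\begin{proof}
Realise $\mathcal G$ by a graph of spaces, and take the connected cover of each vertex space corresponding to $N_v$. If $v$ is an end of $e$, then $G_e$ acts on the fibre $G_v/N_v$ with all stabilisers equal to $N_e$. So the pull-back of this cover to the edge space consists of $s/[G_e:N_e]$ copies of the cover corresponding to $N_e$. The pull-backs from the two ends are therefore isomorphic, and gluing them gives a connected cover of degree $s$. Its edge maps are as stated, because changes of base point act trivially on abelian fundamental groups.
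\end{proof}

\section{Standard subgroups of finite index} \label{sec:standard}

In this section $H$ is finitely generated. We write $N_p = N \otimes \Z_p$ for a finitely generated abelian group $N$, and $V_p = V \otimes \Q_p$. Tensoring with $\Q$ or $\Z_p$ commutes with images, preimages and finite intersections of subgroups, and equalities and indices of subgroups can be computed prime by prime. A \emph{lattice} in a $\Q$-vector space (or $\Q_p$-vector space) is a finitely generated $\Z$-submodule (or $\Z_p$-submodule) that spans it. Note that inverting $\theta$ preserves $V$ and the $n_j$, inverts $A$, and swaps $\Lambda^+$ with $\Lambda^-$.

\subsection{Lattices}

There is an $A$-invariant decomposition $V_p = V_p^+ \oplus V_p^0 \oplus V_p^-$, where the eigenvalues of $A$ on the three summands have $p$-adic absolute value less than, equal to and greater than $1$, respectively. We have $V_p^\pm = \{ x \mid A^{\pm j}x \to 0 \}$. The characteristic polynomial of $A$ on $V_p^0$ has coefficients in $\Z_p$ and unit constant term, so $V_p^0$ contains arbitrarily small lattices $\Omega$ with $A\Omega = \Omega$.

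Let $H_V \leq H$ be the preimage of $V \leq H \otimes \Q$. The subgroup constructed below is modelled on the tidy subgroups of G.~Willis \cite{willis}.

\begin{lem} \label{lem:tidy}
The natural map $H_p \to H \otimes \Q_p$ sends $\Lambda_p^\pm$ isomorphically onto a lattice in $V_p^\pm$. There is a torsion-free subgroup $M \leq H_V$ of finite index which, viewed as a lattice in $V$, satisfies
\begin{equation} \label{eq:tidy}
M_p = \Lambda_p^+ \oplus \Omega_p \oplus \Lambda_p^- \quad \text{for all } p, \qquad \text{where } A\Omega_p = \Omega_p \subseteq V_p^0.
\end{equation}
Moreover, $M \cap L = M \cap A^{-1}M$ and $M \cap \theta L = M \cap AM$, and $\theta$ maps the former group onto the latter by $x \mapsto Ax$.
\end{lem}

\begin{proof}
The torsion subgroup of $H_p$ is finite and $\theta$ is injective, so $\Lambda_p^\pm$ is torsion-free. Hence it embeds in $H \otimes \Q_p$, and its image lies in $V_p^\pm$ by definition. Choose $m \geq 1$ such that $mH$ is torsion-free, and let $R = mL \cap H_V$. This is a lattice in $V$, and $\theta R \subseteq mH$. If $x \in V_p^\pm$ is small enough, then $A^{\pm j}x \in R_p$ for all $j \geq 0$, and so $x \in \Lambda_p^\pm$. This proves the first claim.

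Choose lattices $\Omega_p$ of $V_p^0$ with $A\Omega_p = \Omega_p \subseteq R_p$. For almost all $p$ we have $AR_p = R_p = (H_V)_p$, and so $V_p = V_p^0$; for these we take $\Omega_p = R_p$. The modules $\Lambda_p^+ \oplus \Omega_p \oplus \Lambda_p^-$ are torsion-free, have finite index in $(H_V)_p$, and equal $(H_V)_p$ for almost all $p$. They are therefore the completions of a torsion-free subgroup $M \leq H_V$ of finite index.

We have $\Lambda_p^+ \oplus \Omega_p \subseteq L_p$, and $\Lambda_p^- \cap L_p = \theta^{-1}\Lambda_p^-$ by the definition of $\Lambda_p^-$. Together with the symmetric statements for $\theta^{-1}$, this gives
\[
(M \cap L)_p = \Lambda_p^+ \oplus \Omega_p \oplus \theta^{-1}\Lambda_p^- \qquad\text{and}\qquad (M \cap \theta L)_p = \theta\Lambda_p^+ \oplus \Omega_p \oplus \Lambda_p^- .
\]
The remaining claims follow.
\end{proof}

We fix such an $M$; it also serves for $\theta^{-1}$. By induction, $M \cap D_{-j}$ is the intersection of the lattices $A^sM$ for $s$ between $0$ and $j$. So Lemma~\ref{lem:stab}\ref{it:stab-tree} gives
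\begin{equation} \label{eq:Mstab}
M \cap G_w = \bigcap_{s \in \eta([o,w])} A^sM \qquad \text{for every vertex } w.
\end{equation}
Note also that if $\Lambda_p^\pm \neq 0$, then the lattices $A^{\pm j}\Lambda_p^\pm$ decrease strictly with $j$, and eventually lie in any given neighbourhood of $0$. If $BA^kB^{-1} = \ov A^l$ and \ref{it:lattices} holds, then $\ov A^k\ov\Lambda^\pm = \ov A^l\ov\Lambda^\pm$; thus $k = l$ unless $\Lambda^+ = \Lambda^- = 0$.

\begin{lem} \label{lem:approx}
Suppose that $B_0A^kB_0^{-1} = \ov A^k$ for some $k \geq 1$ and some isomorphism $B_0\colon V \to \ov V$. Suppose also that for each prime $p$ and each sign there is an isomorphism $\beta_p^\pm\colon V_p^\pm \to \ov V_p^\pm$ such that $\beta_p^\pm A^k = \ov A^k \beta_p^\pm$ and $\beta_p^\pm A^j\Lambda_p^\pm = \ov A^j \ov\Lambda_p^\pm$ for all $j \in \Z$. Then some isomorphism $B\colon V \to \ov V$ satisfies both $BA^kB^{-1} = \ov A^k$ and condition~\ref{it:lattices}.
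\end{lem}

\begin{proof}
Let $\mathcal H$ be the $\Q$-vector space of linear maps $B\colon V \to \ov V$ with $BA^k = \ov A^kB$. Each $B \in \mathcal H \otimes \Q_p$ maps $V_p^\pm$ into $\ov V_p^\pm$, and the conditions $BA^j\Lambda_p^\pm = \ov A^j\ov\Lambda_p^\pm$ depend only on $j$ modulo $k$. Hence the invertible $B$ satisfying all of them form an open subset of $\mathcal H \otimes \Q_p$. This subset contains $\beta_p^+ \oplus B_0|_{V_p^0} \oplus \beta_p^-$. Let $\Sigma$ be a finite non-empty set of primes outside which $V_p = V_p^0$. By weak approximation, $\mathcal H$ is dense in $\prod_{p \in \Sigma} \mathcal H \otimes \Q_p$, so some $B \in \mathcal H$ lies in all of these open sets.
\end{proof}

\subsection{The standard groups}

Let $\rr = (r_1,\ldots,r_c)$ be a possibly empty list of non-negative integers, considered up to reordering. Let $P$ be the free abelian group with basis $\{ a_{i,j} \mid 1 \leq i \leq c,\ 0 \leq j \leq r_i \}$, let $P^\circ$ be spanned by the $a_{i,j}$ with $j < r_i$, and define $\sigma\colon P^\circ \to P$ by $\sigma(a_{i,j}) = a_{i,j+1}$. For $d \geq 1$, set
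\[
\Gamma_d(A,M,\rr) = \big\langle M \oplus P, t_1,\ldots,t_d \bigm| t_ixt_i^{-1} = (A \oplus \sigma)(x) \text{ for } x \in (M \cap A^{-1}M) \oplus P^\circ,\ 1 \leq i \leq d \big\rangle .
\]
For Baumslag--Solitar groups, subgroups of this shape were used in \cite[\S3]{ckz}; see also \cite{tao}.

\begin{prop} \label{prop:standard}
The group $G(\theta)$ has a finite index subgroup $\Gamma \cong \Gamma_d(A,M,\rr)$ for some $d \geq 1$, where $\rr$ is determined by
\begin{equation} \label{eq:ranks}
n_j - n_{j+1} = |\{ i \mid r_i \geq j \}| \qquad \text{for } j \geq 0.
\end{equation}
If $[H:L] < \infty$, that is, if $\rr$ is empty, then $\Gamma \cap H = M$, $\Gamma H = G$, $d = [H:M+L]$, and
\begin{equation} \label{eq:index}
[H:L] = d \cdot [\Lambda^-:A^{-1}\Lambda^-], \qquad [H:\theta L] = d \cdot [\Lambda^+:A\Lambda^+].
\end{equation}
\end{prop}

\begin{proof}
We apply Kronecker's classification of matrix pencils \cite[Chapter~XII]{gantmacher} to the two maps $L \otimes \Q \to H \otimes \Q$ given by the inclusion and by $\theta$. As both are injective, it yields decompositions $H \otimes \Q = V' \oplus (P \otimes \Q)$ and $L \otimes \Q = V' \oplus (P^\circ \otimes \Q)$, for some $\rr$, such that $\theta V' = V'$ and $\theta = \sigma$ on $P^\circ \otimes \Q$. Computing the domains of the powers of $\theta$ gives $V' = V$ and \eqref{eq:ranks}.

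Let $mH$ be torsion-free. After scaling, we may assume that $P \leq mH$ and $P^\circ \leq mL$. Then $N = M \oplus P$ has finite index in $H$, and
\[
N \cap L = (M \cap L) \oplus P^\circ, \qquad N \cap \theta L = (M \cap \theta L) \oplus \sigma P^\circ .
\]
By Lemma~\ref{lem:tidy}, $\theta$ maps the first group onto the second as $A \oplus \sigma$. So Lemma~\ref{lem:cover} gives a subgroup $\Gamma \cong \Gamma_d(A,M,\rr)$ of index $[H:N]$ with $\Gamma \cap H = N$, and hence with $\Gamma H = G$. Here
\[
d = [H:N]/[L:N \cap L] = [H:N+L] = [H:N+\theta L].
\]
If $\rr$ is empty then $N = M$, and \eqref{eq:index} follows from Lemma~\ref{lem:tidy}.
\end{proof}

\begin{lem} \label{lem:moves}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{it:move-d} If $\rr$ is non-empty, then $\Gamma_d(A,M,\rr)$ embeds in $\Gamma_1(A,M,\rr)$ with finite index.
\item \label{it:move-r} If $\Lambda^+ = 0$ or $\Lambda^- = 0$, and $d \geq 2$, then $\Gamma_d(A,M,\varnothing) \cong \Gamma_{d-1}(A,M,(0))$.
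\item \label{it:move-k} If $\Lambda^+ = \Lambda^- = 0$ and all $r_i$ are zero, then $\Gamma_2(A,M,\rr)$ and $\Gamma_2(A^k,M,\rr)$ are commensurable for all $k \geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply Lemma~\ref{lem:cover} to the subgroup of $M \oplus P$ obtained by replacing each $a_{1,j}$ with $da_{1,j}$. It has index $d^{r_1+1}$, and its preimage in the edge group has index $d^{r_1}$.

(ii) If $\Lambda^- = 0$, then $AM \subseteq M$. Replace the generator $t_d$ with $a = t_1^{-1}t_d$; the relations involving $t_d$ then say precisely that $a$ centralises $M$. If $\Lambda^+ = 0$, use $a = t_1t_d^{-1}$ instead.

(iii) Both groups have the form $M \rtimes (P * F)$, where $F$ is free on $t_1,t_2$ and $P$ acts trivially. Let $\chi\colon F \to \Z$ send both $t_i$ to $1$. A subgroup $J \leq F$ of index $k$ has preimage $M \rtimes (P^{*k} * J)$ under the retraction onto $F$. The group $J$ is free of rank $k+1$, and it has a basis on which $\chi$ takes the values $s,0,\ldots,0$, where $\chi(J) = s\Z$ and $s > 0$. Take $J = \chi^{-1}(k\Z)$ for the first group, and take $J$ containing $t_1$ for the second. In both cases one basis element of $J$ acts on $M$ as $A^k$ and the others act trivially, so the two preimages are isomorphic.
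\end{proof}

\section{Non-metabelian groups} \label{sec:large}

Throughout this section, neither $\theta$ nor $\ov\theta$ is ascending.

\subsection{Isomorphisms}

Here $H$ and $\ov H$ are arbitrary abelian groups. We suppose that $G(\theta) \cong G(\ov\theta)$, and identify both with a single group $G$.

\begin{lem} \label{lem:nonconj}
Suppose that $\ov H$ is not conjugate to $H$ in $G$. Then, possibly after inverting $\ov\theta$, we have $\ov\theta\,\ov L \subseteq \ov L$ and $\ov H = \ov L \times \langle \ov h \rangle$, where $\ov h$ is hyperbolic on $T$ and $\ov L$ fixes the axis of $\ov h$ pointwise.
\end{lem}

\begin{proof}
Let $y \in \ov H \setminus (\ov L \cup \ov\theta\,\ov L)$. If $y$ fixed a vertex $w$ of $T$, then Lemma~\ref{lem:cases} would give $G_w \leq C_G(y) = \ov H$, and so $G_w = \ov H$, contrary to the assumption. Thus every such $y$ is hyperbolic on $T$. It follows that $\ov H$ acts non-trivially by translations on a line $\ell \subset T$, and that the kernel $Z$ of this action lies in $\ov L \cup \ov\theta\,\ov L$. We have $\ov H = Z \times \langle \ov h \rangle$ for some hyperbolic element $\ov h$.

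Suppose that some $z \in \ov L$ is hyperbolic. Then $z$ and $\ov t z \ov t^{-1} \in \ov H$ both have axis $\ell$, so $\ell$ is invariant under $\langle \ov H,\ov t \rangle = G$. This is impossible, as $G$ is vertex-transitive and $T$ is not a line. Hence $\ov L$ and its conjugate $\ov\theta\,\ov L$ consist of elliptic elements, and $Z = \ov L \cup \ov\theta\,\ov L$. So $Z$ is equal to one of these two subgroups.
\end{proof}

\begin{prop} \label{prop:large-iso}
Possibly after inverting $\theta$ or $\ov\theta$ or both, option \ref{it:conj} or \ref{it:free} of Theorem~\ref{thm:iso} holds.
\end{prop}

\begin{proof}
Suppose first that $\ov H$ is conjugate to $H$; we may then assume that $\ov H = H$. Then $\ov K = K$, and after inverting $\ov\theta$ if necessary we have $\ov t \in tK$. Thus $t$ and $\ov t$ act in the same way on $K/K'$, and Lemma~\ref{lem:stab}\ref{it:stab-module} gives $\ov L = L$ and $\ov\theta = \theta$.

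Otherwise we apply Lemma~\ref{lem:nonconj} in both directions. After inversions, we obtain
\[
H = L \times \langle h \rangle, \quad \theta L \subseteq L, \qquad \ov H = \ov L \times \langle \ov h \rangle, \quad \ov\theta\,\ov L \subseteq \ov L,
\]
where $h$ and $\ov h$ have infinite order, and $\ov L$ fixes the axis $\ell \subset T$ of $\ov h$ pointwise. In particular $\ov L$ fixes an edge of $T$, so it is conjugate into $L$. Likewise, $L$ is conjugate into $\ov L$.

If one of $L$ and $\ov L$ is normal in $G$, it follows that $L = \ov L =: E$. Then $\theta$ and $\ov\theta$ are automorphisms of $E$, and each generates the image of $G$ in $\Aut(E)$. If this image is finite, then \ref{it:free} holds. If it is infinite, then $\ov\theta = \theta^{\pm1}$ on $E$, and \ref{it:conj} holds up to inversion.

Suppose finally that neither is normal, so that $\theta L \subsetneq L$. If $\psi(\ov h) \neq 0$ then $\eta(\ell) = \Z$, so $\ov L$ acts trivially on $T$ by Lemma~\ref{lem:stab}\ref{it:stab-tree}. Then $L$ acts trivially as well, which is false since $L \nsubseteq \theta L$. Hence $\ov H \leq K$, and so $\ov K \leq K$. Both quotients are infinite cyclic, so $\ov K = K$ and $\ov t \in t^\varepsilon K$ for some $\varepsilon \in \{\pm1\}$. Moreover, $\eta(\ell) = \{i,\ldots,j\}$ for some integers $i<j$.

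The pointwise stabiliser of $\ell$ is abelian, contains $\ov L$, and commutes with $\ov h$ by Lemma~\ref{lem:stab}\ref{it:stab-cent}. It therefore lies in the maximal abelian subgroup $\ov H$, and so equals $\ov L$. By Lemma~\ref{lem:stab}\ref{it:stab-tree}, $\rho$ maps $\ov L$ isomorphically onto $t^j \cdot D_{j-i} = t^j \cdot L$, and it carries $\ov\theta$ to multiplication by $t^\varepsilon$. Since $t^{-1} \cdot L \nsubseteq L$, we have $\varepsilon = 1$. Thus $x \mapsto t^{-j} \cdot \rho(x)$ is an isomorphism $\ov L \to L$ carrying $\ov\theta$ to $\theta$. Extending it by $\ov h \mapsto h$ shows that \ref{it:conj} holds.
\end{proof}

\subsection{Sufficient conditions for commensurability}

For the rest of Section~\ref{sec:large}, $H$ and $\ov H$ are finitely generated.

\begin{prop} \label{prop:sufficient}
Suppose that $BA^kB^{-1} = \ov A^l$ with $k,l \geq 1$, and that \ref{it:ranks}--\ref{it:index} hold. Then $G(\theta)$ and $G(\ov\theta)$ are commensurable.
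\end{prop}

\begin{proof}
Identify $V$ with $\ov V$ using $B$, so that $A^k = \ov A^l$ and $A^j\Lambda^\pm = \ov A^j\ov\Lambda^\pm$ for all $j$. By Proposition~\ref{prop:standard}, it suffices to compare $\Gamma_d(A,M,\rr)$ with $\Gamma_{\ov d}(\ov A,\ov M,\ov\rr)$.

We first reduce to the case $\rr = \ov\rr$, $d = \ov d$ and $k=l$. By \ref{it:ranks} and \eqref{eq:ranks}, either $\rr = \ov\rr$, or one of these lists is empty and the other is $(0)$.
\begin{itemize}
\item Suppose that $\Lambda^+ = 0$ or $\Lambda^- = 0$. If $\rr$ is empty, then $d \geq 2$ by \eqref{eq:index}, as $\theta$ is not ascending; similarly for $\ov\rr$. So by Lemma~\ref{lem:moves}\ref{it:move-r} we may assume that $\rr = \ov\rr \neq \varnothing$, and by Lemma~\ref{lem:moves}\ref{it:move-d} that $d = \ov d = 2$.
\item Suppose that $\Lambda^+ \neq 0 \neq \Lambda^-$. By \ref{it:index}, the lists are both empty or both non-empty, so $\rr = \ov\rr$. In the former case $d = \ov d$ by \ref{it:index} and \eqref{eq:index}. In the latter we may assume that $d = \ov d$ by Lemma~\ref{lem:moves}\ref{it:move-d}.
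\end{itemize}
If $k \neq l$, then $\Lambda^+ = \Lambda^- = 0$ by \ref{it:lattices}, and all $r_i$ are zero by \ref{it:speed} and \eqref{eq:ranks}. By Lemma~\ref{lem:moves}\ref{it:move-k} we may then replace $A$ and $\ov A$ with $A^k$ and $\ov A^l$, and take $k = l = 1$. This completes the reduction.

Given lattices $M_0,\ldots,M_k$ in $V$ with $M_k = A^kM_0$, define a graph of groups $\mathcal G(M_0,\ldots,M_k)$ as follows. Take vertices $0,\ldots,k$ with groups $M_j \oplus P$. Join $j-1$ to $j$ by $d$ edges with group $(M_{j-1} \cap M_j) \oplus P^\circ$, mapped to the vertex $j-1$ by $1 \oplus \sigma$ and to the vertex $j$ by inclusion. Finally, identify the vertex $0$ with the vertex $k$ using $A^k \oplus 1$. This construction depends on $A$ only through $A^k = \ov A^k$.

Now put $M_j = A^jM$ and $\ov M_j = \ov A^j\ov M$. Consider the $k$-fold cover of the defining splitting of $\Gamma_d(A,M,\rr)$ given by $t_i \mapsto 1 \in \Z/k\Z$. After reparametrising its $j$-th vertex group by $A^j \oplus 1$, it becomes $\mathcal G(M_0,\ldots,M_k)$. Let $N_j = M_j \cap \ov M_j$, so that $N_k = A^kN_0$. Since $A$ and $\ov A$ define the same decomposition of each $V_p$, equation \eqref{eq:tidy} gives
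\[
(M_j)_p = A^j\Lambda_p^+ \oplus \Omega_p \oplus A^j\Lambda_p^-, \qquad (N_j)_p = A^j\Lambda_p^+ \oplus (\Omega_p \cap \ov\Omega_p) \oplus A^j\Lambda_p^- .
\]
Hence $N_{j-1} \cap M_j = M_{j-1} \cap N_j = N_{j-1} \cap N_j$, and all the indices $[M_j:N_j]$ and $[M_{j-1} \cap M_j : N_{j-1} \cap N_j]$ equal $\prod_p [\Omega_p : \Omega_p \cap \ov\Omega_p]$. By Lemma~\ref{lem:cover}, the fundamental group of $\mathcal G(N_0,\ldots,N_k)$ embeds with finite index in that of $\mathcal G(M_0,\ldots,M_k)$, and so in $\Gamma_d(A,M,\rr)$. By symmetry, it also embeds with finite index in $\Gamma_d(\ov A,\ov M,\rr)$.
\end{proof}

\subsection{Necessary conditions for commensurability} \label{ssec:necessary}

Suppose now that $G = G(\theta)$ and $\ov G = G(\ov\theta)$ have a common finite index subgroup $G_0$, which thus acts on both $T$ and $\ov T$. Call an element \emph{branching} if the centraliser of one of its positive powers contains a non-abelian free group. For elements of $G_0$, it does not matter whether centralisers are taken in $G_0$, $G$ or $\ov G$.

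\begin{lem} \label{lem:branching}
Branching elements of $G$ are elliptic, and $x \in H$ is branching if and only if its image in $H \otimes \Q$ lies in $(L \otimes \Q) \cup (\theta L \otimes \Q)$. Moreover, $n_1 = \ov n_1$.
\end{lem}

\begin{proof}
An element fixing no edge of $T$ is either hyperbolic or fixes a single vertex, so its centraliser is metabelian. Thus a branching element $x$ has a positive power fixing an edge. In particular $x$ is elliptic, and if $x \in H$ then this power lies in $L \cup \theta L$.

For the converse it is enough to consider $x \in L$. If $n_0 > n_1$, then $C_G(x)$ contains $H *_L t^{-1}Ht$. This maps onto the free product of the infinite groups $H/L$ and $H/\theta L$, so it contains a non-abelian free group. If $n_0 = n_1$, then $T$ is locally finite. By Lemma~\ref{lem:cases}, $K \geq G'$ contains a non-abelian free group $\langle g_1,g_2 \rangle$. Some positive power of $x$ fixes $g_1o$ and $g_2o$, and so commutes with $g_1$ and $g_2$ by Lemma~\ref{lem:stab}\ref{it:stab-cent}.

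Now $L \cap G_0$ is finitely generated and consists of branching elements, so it fixes a vertex of $\ov T$. Its rational span lies in a union of two subspaces of dimension $\ov n_1$, and hence in one of them. So $n_1 \leq \ov n_1$, and equality holds by symmetry.
\end{proof}

\begin{lem} \label{lem:V}
The group $Q = (M \cap G_0) \cap (\ov M \cap G_0)$ has finite index in both $M$ and $\ov M$. Under the identification $V = Q \otimes \Q = \ov V$, we have $A^{\psi(g)} = \ov A^{\ov\psi(g)}$ for all $g \in G_0$.
\end{lem}

\begin{proof}
Let $g \in G$. By \eqref{eq:Mstab}, a finite index subgroup of $M$ fixes $g^{-1}o$. For $x$ in this subgroup we have $gxg^{-1} \in H$, and applying $\rho$ shows that $gxg^{-1} = A^{\psi(g)}x \in M$. So $G$ commensurates $M$, and the second claim will follow from the first.

By Lemma~\ref{lem:branching}, $M \cap G_0$ fixes a vertex $\ov g\,\ov o$ of $\ov T$. Choose $j \geq 1$ with $\ov n_j = \dim \ov V$ and $\ov g\,\ov t^{-j}\ov g^{-1} \in G_0$. This element commensurates $M \cap G_0$, so a finite index subgroup of $M \cap G_0$ also fixes $\ov g\,\ov t^{-j}\ov o$, and hence lies in $\ov g \ov D_j \ov g^{-1}$. But $\ov D_j \otimes \Q = \ov V$, and $\ov G$ commensurates $\ov M$. So a finite index subgroup of $M \cap G_0$ lies in $\ov M$. The first claim follows by symmetry.
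\end{proof}

We keep the identification $V = \ov V$, and choose $k$ and $l$ as follows. By Lemma~\ref{lem:V}, if one of $A$ and $\ov A$ has finite order then so does the other, and we let $k = l$ be a common multiple of the orders. Otherwise, Lemma~\ref{lem:V} shows that $K \cap G_0 = \ov K \cap G_0 =: K_0$. Let $g_0$ generate $G_0$ modulo $K_0$, with $k = \psi(g_0) > 0$. After inverting $\ov\theta$ if necessary, we have $l = \ov\psi(g_0) > 0$, and $k\ov\psi = l\psi$ on $G_0$. In both cases $A^k = \ov A^l$.

\begin{lem} \label{lem:ranks}
Conditions \ref{it:ranks} and \ref{it:speed} hold.
\end{lem}

\begin{proof}
By \eqref{eq:ranks}, the sequence $(n_j)$ decreases strictly until it becomes constant. Call $\theta$ \emph{rigid} if $n_0 \geq n_1+2$ or $n_1 > n_2$. If neither $\theta$ nor $\ov\theta$ is rigid, then \ref{it:ranks} follows from $n_1 = \ov n_1$, and \ref{it:speed} is vacuous. So suppose, without loss of generality, that $\theta$ is rigid; in particular, $n_0 > n_1$.

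Let $w$ be a vertex of $T$, and let $S = G_w \cap G_0$, which has rank $n_0$. The stabilisers in $S$ of an upward and a downward edge at $w$ have rank $n_1$, and their intersection has rank $n_2$. So they generate a subgroup $S_1$ of rank $2n_1-n_2$, and $S_1$ is generated by branching elements. Suppose that some element of $S$ is hyperbolic on $\ov T$. Then the elements of $S$ that are elliptic on $\ov T$ form a subgroup of rank $n_0-1$, which fixes a line and contains $S_1$. Hence
\[
2n_1-n_2 \leq n_0-1 \leq \ov n_1 = n_1,
\]
contradicting rigidity. So $S$ fixes a vertex $f(w)$ of $\ov T$, which is unique because $n_0 > \ov n_1$.

It follows that $\ov n_0 \geq n_0$. If $\ov n_1 = \ov n_2$, then $\ov L \otimes \Q = \ov\theta\,\ov L \otimes \Q$, so $S_1$ has rank at most $\ov n_1$ by Lemma~\ref{lem:branching}, and thus $n_1 = n_2$. Therefore $\ov\theta$ is rigid too. Reversing the roles of $T$ and $\ov T$ gives an inverse of $f$, so $f$ is a $G_0$-equivariant bijection between the vertex sets.

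Let $\delta(w,w')$ be the difference between the largest and smallest heights on $[w,w']$. Computing the rank of $G_w \cap G_{w'} \cap G_0$ in both trees by Lemma~\ref{lem:stab}\ref{it:stab-tree}, we get
\[
n_{\delta(w,w')} = \ov n_{\ov\delta(f(w),f(w'))}.
\]
Both $\delta$ and $\ov\delta$ take all non-negative integer values. So the sequences $(n_j)$ and $(\ov n_j)$ have the same set of values, and therefore coincide. This proves \ref{it:ranks}.

For \ref{it:speed}, we may assume that $n_1 > n_2$ and that $A$ has infinite order. If $w$ and $w'$ are adjacent, the displayed equation gives $\ov\delta(f(w),f(w')) = 1$, so the heights of $f(w)$ and $f(w')$ differ by at most $1$. Choosing $j \geq 1$ with $t^j \in G_0$, we obtain
\[
\ov\psi(t^j) = \ov\eta(f(t^jo)) - \ov\eta(f(o)) \leq j = \psi(t^j).
\]
Thus $l \leq k$, and $k \leq l$ by symmetry.
\end{proof}

The next argument refines the depth profile of M.~Forester \cite{forester}. For generalised Baumslag--Solitar groups, that invariant records the indices of certain intersections of an elliptic subgroup with its conjugates. We record the contracting $p$-adic parts of the intersections themselves.

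\begin{lem} \label{lem:lattices}
Some $B \in GL(V)$ satisfies $BA^kB^{-1} = \ov A^l$ and condition~\ref{it:lattices}.
\end{lem}

\begin{proof}
As $A^k = \ov A^l$, we have $V_p^\pm = \ov V_p^\pm$ for all $p$. If all these spaces are zero, take $B = 1$. Otherwise $A$ has infinite order. Let $p$ be a prime with $V_p^+ \neq 0$, and consider the set
\[
\mathcal U = \{ C_Q(g)_p \cap V_p^+ \mid g \in K_0 \},
\]
whose definition is symmetric in $\theta$ and $\ov\theta$. By Lemma~\ref{lem:stab}\ref{it:stab-cent}, \eqref{eq:Mstab} and \eqref{eq:tidy}, we have $C_Q(g)_p \cap V_p^+ = Q_p \cap A^j\Lambda_p^+$, where $j \geq 0$ is the largest height on $[o,go]$.

We claim that every $j \geq 0$ occurs. For $j = 0$, take $g = 1$. For $j \geq 1$, let $w = t^jo$ and $w' = t^{j-1}o$. As $\theta$ is not ascending, there exist $x \in G_w \setminus G_{w'}$ and $y \in G_{w'} \setminus G_w$. Then $xy \in K$ is hyperbolic. Its axis contains $[w',w]$ and lies in the subtree $\langle x,y \rangle \cdot [w',w]$, whose vertices have heights $j-1$ and $j$. Let $g \in K_0$ be a positive power of $xy$, and let $z \in [o,w']$ be the projection of $o$ to the axis. Then $[o,go] = [o,z] \cup [z,gz] \cup g[z,o]$, and the largest height on this path is $j$, as claimed.

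Applying the same argument to $\ov\theta$, we conclude that
\[
\{ Q_p \cap A^j\Lambda_p^+ \mid j \geq 0 \} = \mathcal U = \{ Q_p \cap \ov A^j\ov\Lambda_p^+ \mid j \geq 0 \}.
\]
The sequences $(A^j\Lambda_p^+)$ and $(\ov A^j\ov\Lambda_p^+)$ decrease strictly and eventually lie in $Q_p$. So there exists $s \in \Z$ such that $A^j\Lambda_p^+ = \ov A^{j+s}\ov\Lambda_p^+$ for all large $j$. Applying $A^k = \ov A^l$ gives $\ov A^{j+s+k}\ov\Lambda_p^+ = \ov A^{j+s+l}\ov\Lambda_p^+$, so $k = l$. Applying powers of $A^{-k} = \ov A^{-k}$ now shows that $A^j\Lambda_p^+ = \ov A^{j+s}\ov\Lambda_p^+$ for all $j \in \Z$.

Thus $\beta_p^+ = \ov A^{-s}|_{V_p^+}$ is as required in Lemma~\ref{lem:approx}. Whenever $V_p^- \neq 0$, the same argument for $\theta^{-1}$ and $\ov\theta^{-1}$ gives $k=l$ and a map $\beta_p^-$. Lemma~\ref{lem:approx} completes the proof.
\end{proof}

Finally, we count vertices and edges in quotient graphs, as in the rank one case \cite{whyte,ckz}.

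\begin{lem} \label{lem:index}
Condition \ref{it:index} holds.
\end{lem}

\begin{proof}
Suppose that $\Lambda^+ \neq 0 \neq \Lambda^-$; by Lemma~\ref{lem:lattices}, the same is true of $\ov\Lambda^\pm$. We first claim that for every finite index subgroup $G_1 \leq G$, the group $N = M \cap G_1$ satisfies
\begin{equation} \label{eq:full}
N+L = M+L \qquad\text{and}\qquad N+\theta L = M+\theta L.
\end{equation}
We may assume that $G_1$ is normal. Then an element $x \in M \cap L$ lies in $N$ if and only if $Ax$ does, and this remains true after tensoring with $\Z_p$. As $N_p$ is open in $M_p$, it follows that $\Lambda_p^\pm \subseteq N_p$. Since $\Omega_p \subseteq L_p \cap \theta L_p$, the claim follows from \eqref{eq:tidy}.

By Lemma~\ref{lem:tidy}, $M$ lies in neither $L$ nor $\theta L$. So, by \eqref{eq:full}, $N$ fixes no vertex other than $o$. Applying this to the conjugates of $G_0$, we see that for each vertex $w = go$, the group $Q_w = gMg^{-1} \cap G_0$ fixes no vertex of $T$ other than $w$. The analogous groups $\ov Q_{\ov w}$ have the same property in $\ov T$.

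A finite index subgroup of $Q_w$ lies in $Q$, so $Q_w$ fixes some vertex $\ov w$ of $\ov T$. The abelian group $\ov G_{\ov w} \cap G_0$ centralises $Q_w$, and so it fixes $w$. Then $G_w \cap G_0$ centralises $\ov Q_{\ov w}$, and so it fixes $\ov w$. Hence $G_w \cap G_0 = \ov G_{\ov w} \cap G_0$. By symmetry, the two actions of $G_0$ have the same vertex stabilisers, each of which fixes exactly one vertex in each tree. In particular $n_0 = \ov n_0$, so $[H:L]$ and $[\ov H:\ov L]$ are both finite or both infinite.

Suppose that they are finite. The argument above applies to any finite index subgroup of $G_0$, so we may assume that $G_0$ lies in the groups $\Gamma$ and $\ov\Gamma$ of Proposition~\ref{prop:standard}. The graphs $G_0 \backslash T$ and $G_0 \backslash \ov T$ have the same number $\nu$ of vertices. They also have the same fundamental group, namely the quotient of $G_0$ by the subgroup generated by the vertex stabilisers. So they have the same number of edges.

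Every vertex of $T$ has the form $go$ with $g \in \Gamma$, and $H \cap g^{-1}G_0g \leq H \cap \Gamma = M$. By \eqref{eq:full}, the number of orbits of downward edges at $go$ under its stabiliser in $G_0$ is
\[
[H : (H \cap g^{-1}G_0g) + L] = [H:M+L] = d.
\]
Thus $d\nu = \ov d\nu$. Since $[\Lambda^-:A^{-1}\Lambda^-] = [\ov\Lambda^-:\ov A^{-1}\ov\Lambda^-]$ by Lemma~\ref{lem:lattices}, the result follows from \eqref{eq:index}.
\end{proof}

\section{Metabelian groups} \label{sec:metab}

\subsection{Isomorphisms}

The following lemma is due to Valiunas for free abelian groups of finite rank \cite[Lemmas~5.1 and~5.2]{valiunas}. We recall his argument to show that it works in general.

\begin{lem} \label{lem:twoways}
Let $G = X \rtimes \langle t \rangle = \ov X \rtimes \langle \ov t \rangle$, where $X \neq \ov X$ are abelian and $t,\ov t$ have infinite order. Let $E = X \cap \ov X$, let $C \in \Aut(E)$ be conjugation by $t$, and let $\ov t \in t^qX$. Then $C$ has finite order $m$ coprime to $q$, and $X = E \times \langle h \rangle$ for some $h$ of infinite order. For any such $h$, the automorphisms of $X$ and $\ov X$ induced by $t$ and $\ov t$ are conjugate to those in Theorem~\ref{thm:iso}\ref{it:nilp}, with $u = [t,h] = tht^{-1}h^{-1}$.
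\end{lem}

\begin{proof}
As $G/X \cong \Z \cong G/\ov X$, neither of $X$ and $\ov X$ contains the other. So $X/E \cong \ov X/E \cong \Z$ and $G/E \cong \Z^2$. Write $X = E \times \langle h \rangle$ and $\ov X = E \times \langle \ov h \rangle$. After inverting $\ov h$ if necessary, $(t,h)$ and $(\ov t,\ov h)$ project to equally oriented bases of $G/E$.

The finite index subgroup $X\ov X$ centralises $E$. So the image of $G$ in $\Aut(E)$ is finite, and it is generated by each of $C$ and $C^q$. Hence $\gcd(q,m) = 1$ and $[G,E] = (C^q-1)E$. Taking commutators defines an alternating bilinear map from $G/E$ to $E/[G,E]$, so $[t,h] - [\ov t,\ov h] = (C^q-1)e$ for some $e \in E$. After replacing $\ov h$ with $\ov he$, we have $[\ov t,\ov h] = [t,h] = u$, as required.
\end{proof}

\begin{prop} \label{prop:metab-iso}
If $L = H$, $\ov L = \ov H$ and $G(\theta) \cong G(\ov\theta)$, then, possibly after inverting $\ov\theta$, one of the options \ref{it:conj}--\ref{it:nilp} of Theorem~\ref{thm:iso} holds.
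\end{prop}

\begin{proof}
Identify the two groups, and write $G = X \rtimes \langle t \rangle = \ov X \rtimes \langle \ov t \rangle$ as in Lemma~\ref{lem:cases}. If $X \neq \ov X$, then by Lemma~\ref{lem:twoways} the module $X$ is annihilated by $(t^m-1)(t-1)$. So $t^{-1}$ acts on $X$ as an integer polynomial in $t$. As $t \cdot H \subseteq H$, we get $t \cdot H = H$, and thus $X = H$. Similarly $\ov X = \ov H$, and \ref{it:nilp} holds by Lemma~\ref{lem:twoways}.

If $X = \ov X$, then $\ov t \in t^{\pm1}X$, so $X(\theta)$ is isomorphic to $X(\ov\theta)$ or to $X(\ov\theta^{-1})$. This is option~\ref{it:limit}, read with the convention below.
\end{proof}

\noindent\textbf{Convention for option~\ref{it:limit}.} The inversions allowed in Theorem~\ref{thm:iso} are applied separately to the equalities $L = H$, $\ov L = \ov H$ and to the module isomorphism. Explicitly, up to inversion, option~\ref{it:limit} means:
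\[
\theta \text{ and } \ov\theta \text{ are both ascending, and } X(\theta) \cong X(\ov\theta^{\,\varepsilon}) \text{ for some } \varepsilon \in \{\pm1\}.
\]
This is also the form of the corresponding option in \cite{valiunas}. When $L=H$ and $\ov L=\ov H$ are infinitely generated, the sign $\varepsilon=-1$ can occur even if neither $\theta$ nor $\ov\theta$ is surjective, so it must be allowed.

\subsection{Commensurability}

The metabelian case of Theorem~\ref{thm:comm} is elementary, and we include it for completeness.

\begin{prop} \label{prop:metab-comm}
Let $\theta$ and $\ov\theta$ be ascending, with $H$ and $\ov H$ finitely generated. Then $G(\theta)$ and $G(\ov\theta)$ are commensurable if and only if $BA^kB^{-1} = \ov A^l$ for some non-zero integers $k,l$ and some isomorphism $B\colon V \to \ov V$.
\end{prop}

\begin{proof}
Here $X \otimes \Q = V$, with $t$ acting as $A$. A common finite index subgroup can be written as $X_0 \rtimes \langle g \rangle = \ov X_0 \rtimes \langle \ov g \rangle$, where $X_0 \leq X$ and $\ov X_0 \leq \ov X$ have finite index, and $g$ and $\ov g$ act on $V$ and $\ov V$ as non-zero powers of $A$ and $\ov A$. If $X_0 = \ov X_0$, then $\ov g$ acts as $g^{\pm1}$ and we are done. Otherwise, by Lemma~\ref{lem:twoways}, the two actions are as in Theorem~\ref{thm:iso}\ref{it:nilp}. Since $q$ is coprime to $m$, their $m$-th powers are both given by $(e,j) \mapsto (e + j\sum_{i=0}^{m-1} C^iu,j)$, and we are again done.

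Conversely, identify $V$ with $\ov V$ so that $A^k = \ov A^l$. By \eqref{eq:index}, we have $d=1$ and one of $\Lambda^\pm$ is zero. So Proposition~\ref{prop:standard} gives a finite index subgroup $Y \rtimes_A \Z$ of $G(\theta)$, where $Y = \bigcup_{j \in \Z} A^jM \subseteq V$. Define $\ov Y$ similarly. Both $Y$ and $\ov Y$ are finitely generated $\Z[A^{\pm k}]$-modules spanning $V$, so $sY \subseteq \ov Y$ and $s\ov Y \subseteq Y$ for some $s \geq 1$. As they are torsion-free of finite rank, $Y/sY$ and $\ov Y/s\ov Y$ are finite. Hence $(Y \cap \ov Y) \rtimes_{A^k} \Z$ embeds with finite index in both groups.
\end{proof}

\section{The proofs of Theorems~\ref{thm:iso} and~\ref{thm:comm}} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Suppose that $G(\theta) \cong G(\ov\theta)$. By Lemma~\ref{lem:cases}, either both or neither of $\theta$ and $\ov\theta$ are ascending, and we apply Proposition~\ref{prop:metab-iso} or Proposition~\ref{prop:large-iso}, respectively.

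Conversely, \ref{it:conj} clearly gives an isomorphism. So does \ref{it:limit}, with either sign $\varepsilon$, by Lemma~\ref{lem:cases}. In cases \ref{it:nilp} and \ref{it:free}, let $h$ generate the summand $\Z$ of $H = E \oplus \Z$, and choose $a,b \in \Z$ with $qb-ma = 1$.

In case \ref{it:nilp}, the elements $\ov t = t^qh^a$ and $t^mh^b$ project to a basis of $G(\theta)/E \cong \Z^2$, and the second of them centralises $E$. So $\ov X = \langle E,t^mh^b \rangle$ is abelian, $\ov X \cap H = E$, and $G(\theta) = \ov X \rtimes \langle \ov t \rangle$. By Lemma~\ref{lem:twoways}, this group is isomorphic to $G(\ov\theta)$.

In case \ref{it:free}, we have $G(\theta) = E \rtimes F$, where $F$ is free on $t$ and $h$, which act as $C$ and the identity. The map $\Aut(F) \to GL_2(\Z)$ is onto, so $F$ has a basis congruent to $(t^qh^a,t^mh^b)$ modulo $F'$. Its elements act as $C^q$ and the identity, so $G(\theta) \cong G(\ov\theta)$.
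\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
By Lemma~\ref{lem:cases}, the groups are not commensurable if exactly one of $\theta$ and $\ov\theta$ is ascending. If both are, the result is Proposition~\ref{prop:metab-comm}. If neither is, the conditions are sufficient by Proposition~\ref{prop:sufficient}. They are necessary by Lemmas~\ref{lem:ranks}, \ref{lem:lattices} and~\ref{lem:index}, with $k$ and $l$ as chosen in Section~\ref{ssec:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LM}]
Here $V = \Q^n$ and $n_j = n$ for all $j$. So \ref{it:ranks} says that $n = \ov n$, and \ref{it:speed} is vacuous. The three cases are those in which two, one or none of $\Lambda^+$ and $\Lambda^-$ vanish, and in the last two cases \ref{it:lattices} forces $k=l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat0}]
Both matrices have determinant $1$ and trace in $(-2,2)$. As they have infinite order, their traces are not integers. So none of $A^{\pm1}$ and $\ov A^{\pm1}$ is integral; in particular the groups are not metabelian, and case (iii) of Corollary~\ref{cor:LM} applies. We have $[\Z^2:\ov L] = [\Z^2:\ov A\,\ov L]$. Also, $A^k$ is conjugate to $\ov A^{\pm k}$ over $\Q$ if and only if $\cos k\alpha = \cos k\ov\alpha$, and this holds for some $k \geq 1$ exactly when one of $\alpha \pm \ov\alpha$ lies in $\Q\pi$.

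It remains to arrange \ref{it:lattices} when $A^k$ and $\ov A^k$ are conjugate. Since the determinants are $1$, the spaces $V_p^\pm$ and $\ov V_p^\pm$ have the same dimension, which is at most $1$. On them $A$ and $\ov A$ act by scalars with the same $k$-th power, and so with the same absolute value. Thus any linear isomorphism carrying $\Lambda_p^\pm$ to $\ov\Lambda_p^\pm$ satisfies the hypothesis of Lemma~\ref{lem:approx}, which provides the required $B$.
\end{proof}

\end{document}
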